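\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\db}{\bar\partial}

\title{Linear growth of Dirac eigenvalue multiplicities on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We construct, in every conformal class on every closed spin surface,
smooth metrics for which the $k$-th positive Dirac eigenvalue has
quaternionic multiplicity $\lfloor (k-1)/3\rfloor$, $k\geq 10$.
The largest possible multiplicity is then seen to be of the exact order $k$,
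and not of the order $\sqrt k$ found on the round sphere.
The eigenvalues are counted by means of Schur complements. We also prove
that all Dirac eigenvalues of all metrics on the two-sphere
satisfy Arnold's transversality hypothesis.
\end{abstract}

\section{Introduction}

This paper determines how fast the multiplicity of a Dirac eigenvalue on a
surface can grow with its ordinal number. Let $\Sigma$ be a closed connected
oriented surface of genus $\gamma$ with a fixed spin structure and let $D_g$
be the Dirac operator of a smooth metric $g$. Its spectrum is symmetric about
zero and its eigenspaces are quaternionic vector spaces. We denote the positive
eigenvalues by
\[
0<\lambda_1(g)\leq\lambda_2(g)\leq\cdots
\]
and the multiplicity of $\lambda_k(g)$ by $m_k(g)$. (In these two symbols
multiplicities are taken over the quaternions, so the complex ones are twice as
large. All other dimensions are complex unless stated otherwise.)
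The quantity to be studied is
\begin{equation}\label{Mk}
M_k=\sup_g m_k(g),
\end{equation}
where $g$ runs through a given conformal class.

For the Laplace operator the problem is classical. On surfaces there are bounds
depending only on $k$ and $\gamma$ (\cite{cheng,besson,nadirashvili}), and for
plane domains a sharp linear bound was recently found in \cite{clz}. From
dimension three on there is no bound at all \cite{cdv1}. Much less is known for
the Dirac operator, which has neither nodal domains nor a maximum principle.
In dimension at least three finitely many {\em simple} eigenvalues can be
prescribed \cite{dahl}. To produce a single multiple eigenvalue on a general
manifold is already a substantial task, carried out in \cite{nowaczyk} for the
dimensions $0,6,7$ mod $8$.

On the two-sphere the known facts point to a square root law. For the round metric
the eigenvalue $j$ has the multiplicity $j$, so that
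\begin{equation}\label{round}
m_k\sim\sqrt{2k}.
\end{equation}
For any metric on the sphere the quaternionic Pl\"ucker formula of \cite{flpp} gives
\begin{equation}\label{plucker}
m_k(g)^2\leq\frac{1}{4\pi}\,\lambda_k(g)^2\,\mathrm{Area}(g),
\end{equation}
with equality for all $k$ if $g$ is round. By Weyl's law the right hand side
of (\ref{plucker}) is asymptotic to $2k$. Thus no {\em fixed} metric
on the sphere exceeds (\ref{round}) asymptotically, and we know of no earlier
family of metrics on a fixed surface with a higher order of growth.

We will show that the square root law nevertheless fails for (\ref{Mk}). For every $m$,
every conformal class on every spin surface contains a metric with
\begin{equation}\label{main}
\lambda_{3m}<\lambda_{3m+1}=\cdots=\lambda_{4m}<\lambda_{4m+1}.
\end{equation}
Consequently,
\begin{equation}\label{lower}
M_k\geq\left\lfloor\frac{k-1}{3}\right\rfloor,\quad k\geq10 .
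\end{equation}
A short test function argument gives a linear bound from above as well,
so the order in (\ref{lower}) is the true one.

Our first step is to write the eigenvalue problem for the metric $V^2|dz|^2$ as
one for a compact operator in the plane, in which $V\geq0$ plays the role of a
potential. This is done in Sect.~2. There we also describe the families of operators
in which many eigenvalues are forced to meet. They are defined by inertia alone, so
that they are insensitive to small errors and to taking Schur complements.

In Sect.~3 we study two kinds of radial potentials,
\begin{itemize}
\item[(i)] a large thin `shell', whose response is concentrated on polynomials of a
prescribed degree, and
\item[(ii)] small resonant `bubbles', which act as point masses of {\em either} sign,
although $V$ is non-negative.
\end{itemize}
Together they reduce the problem to the moment matrix of a finite signed measure,
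each negative mass costing one additional lower eigenvalue.
In Sect.~4 we exhibit a measure with only $2m$ negative masses
whose moment matrix has an $m$-dimensional kernel. This proves (\ref{main}) on the sphere.

The construction on the sphere uses a cyclic symmetry, which a general surface does not have.
In Sect.~5 we dispense with it by proving that a multiple Dirac eigenvalue on the sphere
is {\em always} stable in the sense of \cite{arnold,cdv2}. The result can then be
carried over to any surface.

\section{Reduction to compact operators}

We identify the plane with $\C$ and set $\partial=\partial/\partial z$,
$\db=\partial/\partial\bar z$. The flat Dirac operator acts on
$\psi=(u,v)^T:\C\to\C^2$. It and its fundamental solution are
\begin{equation}\label{D}
D=\left[\begin{array}{cc}0&-2\partial\\ 2\db&0\end{array}\right],\qquad
\Gamma(z)=\frac1{2\pi}\left[\begin{array}{cc}0&1/z\\ -1/\bar z&0\end{array}\right]
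=\Gamma(-z)^*.
\end{equation}
Both commute with the quaternionic structure
\[
J(u,v)^T=(-\bar v,\bar u)^T .
\]
For $0\leq V\in L^2(\C)$ we define in $L^2(\C,\C^2)$ the selfadjoint operator
\[
K_Vf=V^{1/2}\,\Gamma*(V^{1/2}f).
\]
We call $V$ a {\em metric potential}, if it is smooth and positive and $V^2|dz|^2$
extends to a smooth metric on $S^2=\C\cup\{\infty\}$.

\begin{prop}\label{BS}
The operator $K_V$ is compact. The map $V\mapsto K_V$ is uniformly continuous
from bounded subsets of $L^2$ to the operator norm. If $V$ is a metric potential,
then the positive eigenvalues of $K_V$ are the reciprocals of the positive Dirac
eigenvalues of $V^2|dz|^2$, with the same multiplicities.
The eigenvectors for $1/\lambda$ are $V^{1/2}\psi$, where $D\psi=\lambda V\psi$,
and $\psi$ is smooth and tends to zero at infinity together with all its derivatives.
\end{prop}
{\bf Proof.} By the Hardy--Littlewood--Sobolev inequality the convolution with $\Gamma$
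is bounded from $L^{4/3}$ to $L^4$. H\"older's inequality and
$|V^{1/2}-W^{1/2}|\leq|V-W|^{1/2}$ give
\begin{equation}\label{cont}
\|K_V-K_W\|\leq C\|V-W\|_2^{1/2}\left(\|V\|_2^{1/2}+\|W\|_2^{1/2}\right).
\end{equation}
For bounded $V$ with compact support $K_V$ has a weakly singular kernel and is
compact. By (\ref{cont}) it is compact in general.

Let $g=V^2|dz|^2$. By conformal covariance \cite{hitchin}
we have $D_g=V^{-3/2}DV^{1/2}$ on $\C$. So an eigenspinor $\phi$ gives a solution
$\psi=V^{1/2}\phi$ of $D\psi=\lambda V\psi$. Near infinity $zu$ and $\bar zv$ are
smooth functions of $1/z$, whence the decay. Liouville's theorem yields
$\psi=\lambda\Gamma*(V\psi)$, that is, $f=\lambda K_Vf$ for $f=V^{1/2}\psi$.
Conversely, if $f=\lambda K_Vf$, then $\psi=\lambda\Gamma*(V^{1/2}f)\in L^4$
solves $D\psi=\lambda V\psi$. Then $\phi=V^{-1/2}\psi$ lies in $L^4(S^2)$,
so its singularity at the point $\infty$ is removable. Q.E.D.\\

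For a bounded selfadjoint $T$ let $n_-(T)$ and $n_0(T)$ be the dimensions of
its negative spectral subspace and of its kernel. These numbers are invariant under
congruence. If $C$ is boundedly invertible, then
\begin{equation}\label{schur}
\left[\begin{array}{cc}A&B\\B^*&C\end{array}\right]
=\left[\begin{array}{cc}1&BC^{-1}\\0&1\end{array}\right]
\left[\begin{array}{cc}A-BC^{-1}B^*&0\\0&C\end{array}\right]
\left[\begin{array}{cc}1&0\\C^{-1}B^*&1\end{array}\right],
\end{equation}
so $n_-$ and $n_0$ are additive over $C$ and its Schur complement.\footnote{For matrices
this is the inertia formula of \cite{haynsworth}. For the use of (\ref{schur})
in controlling spectral gaps of operators see \cite{veselic}.}

From now on we fix an integer $m\geq1$ and put
\[
n=2m,\qquad\omega=e^{2\pi i/n},\qquad
I=\{t=(t_0,\ldots,t_{m-1})\in\R^m:\ |t_l|\leq1\}.
\]
The unitary operator
\begin{equation}\label{R}
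(R\psi)(z)=\left(u(\omega z),\ \bar\omega\,v(\omega z)\right)^T
\end{equation}
satisfies $R^n=1$. It commutes with $D$, and with $K_V$ whenever
$V(\omega z)=V(z)$. We call $\ker(R-\omega^l)$ {\em the sector} $l$.
The map $J$ takes the sector $l$ onto the sector $n-1-l$. Hence it is enough to look at
the sectors $l=0,\ldots,m-1$.

In the following definition we admit any Hilbert space with a unitary $R$ such that $R^n=1$
and all sectors have dimension at least five.

\begin{definition}\label{crossing}
Let $T_t$, $t\in I$, be a norm continuous family of selfadjoint operators commuting with $R$,
with $1-T_t$ compact. Let $T_t^l$ be the restriction of $T_t$ to the sector $l$.
The family is called {\em crossing}, if for $l=0,\ldots,m-1$
\begin{itemize}
\item[(i)] $n_-(T_t^l)\geq3$ and $n_-(T_t^l)+n_0(T_t^l)\leq4$ for all $t\in I$,
\item[(ii)] $n_-(T_t^l)=4$ whenever $t_l=1$,
\item[(iii)] $n_-(T_t^l)+n_0(T_t^l)=3$ whenever $t_l=-1$.
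\end{itemize}
\end{definition}

\begin{prop}\label{miranda}
Let $T_t$ be crossing. Then every family of the same kind which is, uniformly in $t$,
sufficiently close to $T_t$ is crossing. Moreover, there is $t\in I$ with
\[
n_-(T_t^l)=3,\quad n_0(T_t^l)=1,\quad l=0,\ldots,m-1.
\]
\end{prop}
{\bf Proof.} Let $e_1^l(t)\leq e_2^l(t)\leq\cdots$ be the minimax values of $T^l_t$.
They are Lipschitz functions of the operator. The three conditions say that
$e^l_3<0<e^l_5$ on $I$, that $e^l_4<0$ on the face $t_l=1$, and that $e_4^l>0$ on the
face $t_l=-1$. These are strict inequalities on compact sets, which proves the first
assertion. By the Poincar\'e--Miranda theorem the functions
$e_4^0,\ldots,e_4^{m-1}$ have a common zero in $I$. Q.E.D.

\section{Shells and bubbles}

Let $V\geq0$ be smooth and radial, with support in an annulus
$0<a\leq|z|\leq b$. With $z=re^{i\varphi}$ the operator $K_V$ is reduced
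by the partial waves
\[
\psi=\left(p(r)e^{il\varphi},\ q(r)e^{i(l+1)\varphi}\right)^T,\quad l\in\mathbb Z .
\]
Since $J$ exchanges $l$ and $-l-1$, we consider $l\geq0$ only.
The equation $D\psi=\lambda V\psi$, $\lambda>0$, reads
\begin{equation}\label{radial}
p'-\frac lr\,p=\lambda Vq,\qquad q'+\frac{l+1}r\,q=-\lambda Vp .
\end{equation}
A solution tends to zero at infinity exactly when $p(b)=0$, and it is regular at the origin
exactly when $q(a)=0$. The decaying solution is proportional to
$(-\sin\vartheta(r),\cos\vartheta(r))$, where
\begin{equation}\label{pruefer}
-\vartheta'=\lambda V-\left(l+\frac12\right)\frac{\sin2\vartheta}{r},\qquad\vartheta(b)=0 .
\end{equation}
We write $\vartheta_l(\lambda)$ for the value $\vartheta(a)$. By Liouville's theorem,
{\em $1/\lambda$ is an eigenvalue of $K_V$ in the $l$-th wave if and only if
$\cos\vartheta_l(\lambda)=0$}, and it is then simple in that wave.

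Put $\Theta=\int V\,dr$ and suppose $\Theta>0$. Elementary comparisons (see Appendix) give
\begin{equation}\label{th1}
\vartheta_l(\lambda)>0,\qquad
\vartheta_l(\lambda)\geq\lambda\Theta-\left(l+\frac12\right)\log\frac ba,
\end{equation}
\begin{equation}\label{th2}
\vartheta_l(\lambda)\leq\lambda\Theta,\quad\mbox{if }\lambda\Theta<\pi/2,
\end{equation}
\begin{equation}\label{th3}
\vartheta_l(\lambda)<\vartheta_0(\lambda),\quad\mbox{if }l\geq1
\mbox{ and }\vartheta_0(\lambda)\leq\pi/2 .
\end{equation}

For $|\zeta|<a$ define $L_\zeta:\C^2\to L^2(\C,\C^2)$ by
$L_\zeta y=V^{1/2}\Gamma(\cdot-\zeta)y$. If $1-K_V$ is invertible, we call the
$2\times2$ matrix
\begin{equation}\label{Sdef}
S(z,\zeta)=L_z^*(1-K_V)^{-1}L_\zeta,\quad|z|,|\zeta|<a,
\end{equation}
{\em the response} of $V$.

\begin{prop}\label{shell}
Let an integer $N\geq1$ and numbers $\rho,\eta>0$ be given. There is a smooth radial
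$V_0\geq0$ with compact support in $|z|>\rho$ such that $1-K_{V_0}$ is positive definite
and the response of $V_0$ is
\begin{equation}\label{S}
S(z,\zeta)=\sum_{l=0}^\infty\sigma_l
\left[\begin{array}{cc}z^l\bar\zeta^l&0\\0&\bar z^l\zeta^l\end{array}\right],
\quad|z|,|\zeta|\leq\rho,
\end{equation}
where all $\sigma_l$ are positive and
\begin{equation}\label{sigma}
\sigma_l\geq\frac1\eta\quad(l<N),\qquad\sum_{l\geq N}\sigma_l\rho^{2l}\leq\eta .
\end{equation}
\end{prop}
{\bf Proof.} Take first any $V$ as above with $a>\rho$ and $\Theta<\pi/2$.
By (\ref{th1}) and (\ref{th2}) we have $\cos\vartheta_l(\lambda)\neq0$ for
$0<\lambda\leq1$. So $1-K_V$ is positive definite.

Let $y=(1,0)^T$, $f=(1-K_V)^{-1}L_\zeta y$ and $\phi=\Gamma*(V^{1/2}f)$.
Then $\phi(z)=S(z,\zeta)y$ for $|z|<a$. The function $\psi=\Gamma(\cdot-\zeta)y+\phi$
satisfies $V^{1/2}\psi=f$. Hence it solves $D\psi=V\psi$ away from $\zeta$, and it
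tends to zero at infinity. For $|z|>|\zeta|$,
\[
\Gamma(z-\zeta)y=-\frac1{2\pi}\sum_{l\geq0}\bar\zeta^l\,(0,\bar z^{-l-1})^T .
\]
Thus $f$ and $\phi$ contain only the waves $l\geq0$. As $\phi$ is regular and $D\phi=0$
for $|z|<a$, we have there $\phi=\sum_{l\geq0}c_l(z^l,0)^T$. At $r=a$ the $l$-th wave
of $\psi$ therefore has
\[
p=c_la^l,\qquad q=-\frac{\bar\zeta^l}{2\pi a^{l+1}},\qquad p=-q\tan\vartheta_l(1).
\]
This gives the first column of (\ref{S}) with
\[
\sigma_l=\frac{\tan\vartheta_l(1)}{2\pi a^{2l+1}} .
\]
The second column is obtained by applying $J$.

Now let $a>\max\{1,\rho\}$ and choose $\Theta=\arctan a^{2N}$. By (\ref{th1}) we can take
$b$ so close to $a$ that $\tan\vartheta_l(1)\geq a^{2N}/2$ for $l<N$. Together with
(\ref{th2}) this yields
\[
\sigma_l\geq\frac a{4\pi}\quad(l<N),\qquad
\sum_{l\geq N}\sigma_l\rho^{2l}\leq\frac{\rho^{2N}}{2\pi a(1-\rho^2/a^2)} .
\]
So (\ref{sigma}) holds for large $a$. Q.E.D.

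\begin{prop}\label{bubble}
There are a smooth radial $B\geq0$ with compact support in the open unit disc and a number
$\kappa>0$ such that $1-K_B\geq0$ and the map
\begin{equation}\label{charge}
\ker(1-K_B)\ni f\mapsto\kappa^{-1/2}\int B^{1/2}f\in\C^2
\end{equation}
is unitary.
\end{prop}
{\bf Proof.} Take any $V\neq0$ as above with $b<1$. By (\ref{th1}) and (\ref{th2})
there is a smallest $\lambda_*>0$ with $\vartheta_0(\lambda_*)=\pi/2$. By (\ref{th3}) the
waves $l\geq1$ have no eigenvalue $1/\lambda$ with $0<\lambda\leq\lambda_*$. So for
$B=\lambda_*V$ the largest eigenvalue of $K_B$ is $1$. Its eigenspace has an orthonormal
basis $f,Jf$, where $f=B^{1/2}\psi$ and $\psi=\Gamma*(B^{1/2}f)$ belongs to the wave $l=0$.
For $|z|>b$ we have $\psi=(0,c/\bar z)^T$ with $c\neq0$, hence $y=\int B^{1/2}f\neq0$.
The integral belonging to $Jf$ is $Jy$, which is orthogonal to $y$ and has the same length.
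Take $\kappa=|y|^2$. Q.E.D.\\

We now put bubbles inside a shell. Let $V_0$ be as in Proposition \ref{shell} and let
$z_1,\ldots,z_\nu$ be distinct points with $|z_i|\leq\rho$. For real numbers $d_1,\ldots,d_\nu$
and small $\epsilon>0$ set
\begin{equation}\label{Veps}
V_\epsilon(z)=V_0(z)+\sum_{i=1}^\nu\frac1{1+\epsilon\kappa d_i}\,
\frac1\epsilon\,B\left(\frac{z-z_i}\epsilon\right).
\end{equation}
Let ${\cal Y}=(\C^2)^\nu$ be the space of $\C^2$-valued functions on the set of the $z_i$.
In ${\cal Y}$ we have three Hermitian block matrices: the diagonal matrix $d=\diag(d_i)$,
the matrix $S=[S(z_i,z_j)]$, and the matrix $\Gamma_0$ with the blocks
$\Gamma(z_i-z_j)$ for $i\neq j$ and zero for $i=j$.

\begin{theorem}\label{reduction}
For small $\epsilon$ the operator $1-K_{V_\epsilon}$ is congruent to the orthogonal sum
of a positive definite operator and a Hermitian matrix
\begin{equation}\label{matrix}
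d-\Gamma_0-S+O(\epsilon^{1/2})
\end{equation}
in ${\cal Y}$. This holds uniformly for bounded $d$, and the error depends continuously
on $d$. If the points and the numbers $d_i$ are invariant under $z\mapsto\omega z$,
then the congruence commutes with $R$, which acts in ${\cal Y}$ by the formula (\ref{R}).
\end{theorem}
{\bf Proof.} For small $\epsilon$ the discs $|z-z_i|<\epsilon$ are disjoint from each other and from
the support of $V_0$. Decompose $L^2(\C,\C^2)$ according to these discs and their complement,
which gets the index $0$. Map the $i$-th summand unitarily onto $L^2$ of the unit disc by
$f\mapsto\epsilon f(z_i+\epsilon\,\cdot)$, and multiply the $i$-th block row and column by
$(1+\epsilon\kappa d_i)^{1/2}$. Since $\Gamma$ is homogeneous of degree $-1$, the operator
$1-K_{V_\epsilon}$ turns into an operator $T$ with the diagonal blocks
\[
T_{00}=1-K_{V_0},\qquad T_{ii}=1-K_B+\epsilon\kappa d_i .
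\]
The off-diagonal blocks have the kernels
\begin{eqnarray*}
T_{ij}(x,x')&=&-\epsilon\,B^{1/2}(x)\,\Gamma(z_i-z_j+\epsilon(x-x'))\,B^{1/2}(x'),\\
T_{0j}(z,x')&=&-\epsilon^{1/2}\,V_0^{1/2}(z)\,\Gamma(z-z_j-\epsilon x')\,B^{1/2}(x'),
\end{eqnarray*}
in which the argument of $\Gamma$ stays away from zero.

Identify the sum of the $\nu$ copies of $\ker(1-K_B)$ with ${\cal Y}$ by means of (\ref{charge}).
With respect to ${\cal Y}\oplus{\cal Y}^\perp$ we obtain
\[
T=\left[\begin{array}{cc}
\epsilon\kappa(d-\Gamma_0)+O(\epsilon^2)&-(\epsilon\kappa)^{1/2}L^*+O(\epsilon)\\
-(\epsilon\kappa)^{1/2}L+O(\epsilon)&C+O(\epsilon^{1/2})
\end{array}\right].
\]
Here $Ly=\sum_jL_{z_j}y_j$ lies in the summand $0$, and $C$ is the orthogonal sum of
$1-K_{V_0}$ and of the restrictions of $1-K_B$ to the complement of its kernel.
So $C$ is positive definite, uniformly in $\epsilon$. By (\ref{Sdef}) we have
$L^*C^{-1}L=S$, and the Schur complement in (\ref{schur}) equals
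\[
\epsilon\kappa\left(d-\Gamma_0-S\right)+O(\epsilon^{3/2}).
\]
As $V_0$ and $B$ are radial, every step respects $R$ in the symmetric case. Q.E.D.

\begin{remark}
Both devices have well-known relatives. Shrinking a resonant potential with a finely tuned
coupling is the standard way to obtain point interactions for Schr\"odinger operators
\cite{aghh}. The appearance of a tangent as the effective strength of a thin Dirac potential
goes back to \cite{seba}. The value $\Theta=\pi/2$, which we approach from below, corresponds
to the critical $\delta$-shell studied in \cite{bhop}.
\end{remark}

\section{Multiple eigenvalues on the sphere}

The source of the multiplicity is the sequence
\begin{equation}\label{s}
s_j=\frac2{1+\sqrt2\cos\theta_j},\quad\theta_j=\frac{(2j+1-3m)\pi}{4m},\quad
j=0,\ldots,3m-1 .
\end{equation}
All $s_j$ are positive, since $|\theta_j|<3\pi/4$. From $\theta_{l+n}=\theta_l+\pi$ we get
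\begin{equation}\label{s1}
\frac1{s_l}+\frac1{s_{l+n}}=1,\quad l=0,\ldots,m-1 .
\end{equation}
For the remaining indices $|\theta_j|<\pi/4$, so
\begin{equation}\label{s2}
s_j<1,\quad j=m,\ldots,2m-1 .
\end{equation}
Finally (see Appendix),
\begin{equation}\label{s3}
s_j=2\int_{-\infty}^\infty e^{\theta_jx}\,\frac{\sinh(\pi x/4)}{\sinh\pi x}\,dx .
\end{equation}

\begin{prop}\label{measure}
There are distinct points $z_1,\ldots,z_\nu$, real weights $\mu_i(t)$ depending continuously on
$t\in I$, and a number $c>0$ with the following properties.
\begin{itemize}
\item[(i)] The points and the weights are invariant under $z\mapsto\omega z$.
\item[(ii)] The $n$-th roots of unity are among the points and have the weight $-1/n$. All other
weights are positive.
\item[(iii)] For $0\leq j,k<3m$,
\[
\sum_i\mu_i(t)\,\bar z_i^jz_i^k=s_j(t)\,\delta_{jk}-
\left\{\begin{array}{ll}1,&j\equiv k\pmod n,\\0,&\mbox{otherwise},\end{array}\right.
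\]
where $s_j(t)=s_j+ct_j$ for $j<m$ and $s_j(t)=s_j$ for $j\geq m$.
\end{itemize}
\end{prop}
{\bf Proof.} The substitution $r^2=e^{\pi x/n}$ turns (\ref{s3}) into
$s_j=\int_0^\infty r^{2j}\varrho(r)\,dr$ with a positive density $\varrho$. Consider in $\R^{3m}$
the convex cone generated by the vectors
\[
\xi(r)=(1,r^2,\ldots,r^{2(3m-1)}),\quad r>0,\ r\neq1 .
\]
A non-zero linear functional which is non-negative on this cone gives a non-zero polynomial
which is non-negative for $r>0$. So the functional is strictly positive at $s=(s_j)$.
Hence $s$ is an interior point of the cone. By taking the vertices of a small simplex around $s$ we
find finitely many radii $r_p\neq1$ such that $s$ is interior to the cone generated by the $\xi(r_p)$.

This smaller cone contains $s-\epsilon\sum_p\xi(r_p)$ for small $\epsilon>0$, so $s$ is
a combination of the $\xi(r_p)$ with strictly positive coefficients. The $\xi(r_p)$ span $\R^{3m}$.
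Therefore, for small $c$,
\[
s(t)=\sum_p\beta_p(t)\,\xi(r_p),\quad t\in I,
\]
with positive affine functions $\beta_p$. Give the weight $\beta_p(t)/4m$ to each of the $4m$ solutions
of $z^{4m}=r_p^{4m}$. Since $|j-k|<4m$, these points contribute $s_j(t)\delta_{jk}$ to the sum in (iii).
The roots of unity contribute the other term. Q.E.D.

\begin{theorem}\label{sphere}
For every $m\geq1$ there is a metric potential $V$ such that the Dirac eigenvalues of
$V^2|dz|^2$ on $S^2$ satisfy
\[
\lambda_{3m}<1=\lambda_{3m+1}=\cdots=\lambda_{4m}<\lambda_{4m+1}.
\]
\end{theorem}
{\bf Proof.} We start with a crossing family of matrices and pass from it to the Dirac operator.
Four small parameters $\delta,\eta,\epsilon,\tau$ will be chosen, in this order.

Take the points and weights from Proposition \ref{measure} and let $\mu=\diag(\mu_i(t))$ act in ${\cal Y}$.
Let ${\cal P}$ be the space with the orthonormal basis
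\[
(z^j,0)^T,\quad(0,\bar z^j)^T,\quad j=0,\ldots,3m-1,
\]
and let $\Lambda:{\cal P}\to{\cal Y}$ be the evaluation at the points $z_i$.
The operator (\ref{R}) acts unitarily in ${\cal P}$, multiplying these basis vectors by
$\omega^j$ and $\omega^{-j-1}$, respectively, and $R\Lambda=\Lambda R$.
For $0\leq l<m$ the sector $l$ of ${\cal P}$ is therefore spanned by
\[
(z^l,0)^T,\quad(z^{l+n},0)^T,\quad(0,\bar z^{n-1-l})^T .
\]
In this basis $-\Lambda^*\mu\Lambda$ has the matrix
\begin{equation}\label{block}
\left[\begin{array}{ccc}
1-s_l-ct_l&1&0\\ 1&1-s_{l+n}&0\\ 0&0&1-s_{n-1-l}
\end{array}\right].
\end{equation}
The last diagonal entry is positive by (\ref{s2}). By (\ref{s1}) we have $s_{l+n}>1$ and
$(s_l-1)(s_{l+n}-1)=1$. So the middle entry is negative and its Schur complement in the upper
$2\times2$ block is $-ct_l$. Thus (\ref{block}) is congruent to $\diag(-t_l,-1,1)$.

The negative weights form a single orbit of $n$ points. Hence $\mu^{-1}$ has exactly two negative
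eigenvalues in each sector. Applying (\ref{schur}) with the pivot $\mu^{-1}$ we see that
\[
\left[\begin{array}{cc}\mu^{-1}&-\Lambda\\-\Lambda^*&0\end{array}\right],\quad t\in I,
\]
is a crossing family in ${\cal Y}\oplus{\cal P}$. By Proposition \ref{miranda} it remains so, if $\mu^{-1}$
is replaced by $\mu^{-1}-\delta\Gamma_0$ with a small $\delta>0$, which we now fix. After the congruence with
$\diag(\delta^{-1/2},\delta^{1/2})$ we have the crossing family
\begin{equation}\label{bordered}
\left[\begin{array}{cc}d-\Gamma_0&-\Lambda\\-\Lambda^*&0\end{array}\right],
\qquad d_i=\frac1{\delta\mu_i(t)} .
\end{equation}

Next take the shell $V_0$ of Proposition \ref{shell} with $N=3m$ and $\rho=\max|z_i|$. By (\ref{S}),
\[
S=\Lambda\sigma\Lambda^*+S',
\]
where $\sigma$ multiplies the two basis vectors of degree $j$ by $\sigma_j$ and $S'$ collects the terms
with $l\geq3m$. By (\ref{sigma}) we have $\|\sigma^{-1}\|\leq\eta$ and $\|S'\|\leq\nu\eta$.
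For small $\eta$ the family
\[
\left[\begin{array}{cc}d-\Gamma_0-S'&-\Lambda\\-\Lambda^*&\sigma^{-1}\end{array}\right]
\]
is thus close to (\ref{bordered}) and is crossing. Its block $\sigma^{-1}$ is positive definite, so the
Schur complement
\[
d-\Gamma_0-S
\]
is crossing, too. Fix $\eta$ and $V_0$. By Theorem \ref{reduction} and Proposition \ref{miranda}
the family $1-K_{V_\epsilon}$, with $V_\epsilon$ from (\ref{Veps}), is crossing for a small $\epsilon$.
Finally, put
\[
V=V_\epsilon+\frac\tau{1+|z|^2},\quad\tau>0 .
\]
These are metric potentials, and by (\ref{cont}) the family $1-K_V$ is crossing for small $\tau$.

By Proposition \ref{miranda} there is now a $t\in I$ for which, in each of the sectors $0,\ldots,m-1$,
the operator $K_V$ has three eigenvalues above $1$ and the simple eigenvalue $1$.
The other $m$ sectors are the images of these under $J$. Over the quaternions $K_V$ thus has $3m$
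eigenvalues above $1$, and the eigenvalue $1$ has the multiplicity $m$. It remains to apply
Proposition \ref{BS}. Q.E.D.

\begin{remark}
There is no conflict with (\ref{plucker}), which requires the area of our metric to be at least $4\pi m^2$.
The construction uses at least $3m$ circles with $4m$ bubbles on each, and every bubble has
nearly the area $\int B^2$. Most of these bubbles do not produce an eigenvalue below $1$.
\end{remark}

\section{General surfaces}

We begin with the stability of multiple eigenvalues on the sphere.

\begin{theorem}\label{arnold}
Let $V$ be any metric potential for which $E=\ker(1-K_V)\neq\{0\}$, and let $P$ be the orthogonal
projection onto $E$. Let ${\cal X}$ be the real vector space of all selfadjoint operators in $E$
commuting with $J$. Then
\[
C_0^\infty(\C,\R)\ni f\mapsto Pf|_E\in{\cal X}
\]
is surjective.
\end{theorem}
{\bf Proof.} Let $X\in{\cal X}$ satisfy $\mathrm{Tr}(XPf|_E)=0$ for all $f$. We have to show $X=0$.
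There is an orthonormal basis $V^{1/2}\psi_\alpha$, $V^{1/2}J\psi_\alpha$ of $E$ consisting of eigenvectors
of $X$, both members of a pair having the same eigenvalue $x_\alpha$. Our assumption means
\begin{equation}\label{rho0}
\sum_\alpha x_\alpha|\psi_\alpha|^2=0\quad\mbox{on }\C .
\end{equation}
Write $\psi_\alpha=(u_\alpha,\bar w_\alpha)^T$. The equation $D\psi=V\psi$ becomes
$2\db u=V\bar w$, $2\db w=-V\bar u$. Repeated application of $\partial$ gives
\begin{equation}\label{jets}
\db\partial^ju=c_j\bar w+\sum_{k<j}c_{jk}\partial^ku,\qquad
\db\partial^jw=-c_j\bar u+\sum_{k<j}c_{jk}\partial^kw,
\end{equation}
where $c_0=V/2$ and the smooth functions $c_j,c_{jk}$ depend only on $V$. Define
\begin{eqnarray*}
a_{ij}&=&\sum_\alpha x_\alpha\left(\partial^iu_\alpha\,\partial^jw_\alpha-\partial^iw_\alpha\,\partial^ju_\alpha\right),\\
b_{ij}&=&\sum_\alpha x_\alpha\left(\partial^iu_\alpha\,\overline{\partial^ju_\alpha}
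+\partial^iw_\alpha\,\overline{\partial^jw_\alpha}\right).
\end{eqnarray*}
By the product rule and (\ref{jets}),
\begin{eqnarray}
\partial b_{ij}&=&b_{i+1,j}+\bar c_ja_{i0}+\sum_{k<j}\bar c_{jk}b_{ik},\label{id1}\\
\db a_{p0}&=&c_pb_{00}-c_0b_{p0}+\sum_{k<p}c_{pk}a_{k0},\label{id2}\\
\partial a_{ij}&=&a_{i+1,j}+a_{i,j+1}.\label{id3}
\end{eqnarray}
We claim that all $a_{ij},b_{ij}$ vanish identically, and use induction on $p=i+j$.
Obviously $a_{00}=0$, while $b_{00}=0$ is (\ref{rho0}). Suppose the claim is true for $i+j<p$.
Then (\ref{id1}) and $b_{0p}=\bar b_{p0}$ give $b_{ij}=0$ for $i+j=p$. Now (\ref{id2}) shows that
$a_{p0}$ is an entire function. By Proposition \ref{BS} it tends to zero at infinity, so it vanishes.
By (\ref{id3}) we have $a_{p-j,j}=(-1)^ja_{p0}=0$, and the claim is proved.

Consider on $E$ the complex linear functionals which assign to $V^{1/2}(u,v)^T$ the numbers
\[
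\ell_i=\partial^iu(0),\qquad\ell_i'=\db^iv(0),\quad i\geq0 .
\]
They span the dual of $E$. Indeed, a non-trivial solution of $D\psi=V\psi$ does not vanish to infinite order
at a point (the strong unique continuation theorem, \cite{carleman}). The lowest term of its Taylor series
is annihilated by $D$, so it has the form $(Az^p,A'\bar z^p)^T\neq0$, and one of $\ell_p,\ell_p'$ does not vanish on it.
The operator $X$ defines on the dual of $E$ a Hermitian form with the eigenvalues $x_\alpha$. Its values on the pairs
$(\ell_i,\ell_j)$, $(\ell_i,\ell'_j)$, $(\ell'_i,\ell'_j)$ are $b_{ij}(0)$, $a_{ij}(0)$, $b_{ji}(0)$,
respectively. Hence this form is zero. Q.E.D.

\begin{remark}
Any positive eigenvalue can be scaled to $1$, so the theorem says that Arnold's transversality hypothesis
(\cite{arnold,cdv2}) holds without exception for conformal variations on $S^2$.
Making holomorphic differentials vanish one after the other is the method of Hopf and Calabi
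(cf.~\cite{calabi}). For two eigenspinors of equal length $a_{10}$ is, up to a constant, the difference of the Hopf
differentials of the corresponding surfaces in $\R^3$, which was used in \cite{lt}.
\end{remark}

We can now prove (\ref{main}), and somewhat more. The way in which transversality is used is
that of \cite{cdv1,cdv2}.

\begin{theorem}\label{general}
For every $m\geq1$ there is $\delta_m>0$ with the following property. Let $\Sigma$ be any closed connected
oriented surface with a spin structure and a conformal class, and let
\[
1-\delta_m\leq x_1\leq\cdots\leq x_m\leq1+\delta_m .
\]
Then this class contains a smooth metric $g$ with
\[
\lambda_{3m}(g)<x_1,\qquad\lambda_{3m+j}(g)=x_j\quad(j=1,\ldots,m),\qquad x_m<\lambda_{4m+1}(g).
\]
\end{theorem}
{\bf Proof.} Take $V$ from Theorem \ref{sphere} and let $E,P,{\cal X}$ be as in Theorem \ref{arnold}.
Choose a linear map ${\cal X}\ni X\mapsto f_X\in C_0^\infty(\C,\R)$ with $Pf_X|_E=X$ and put
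\[
V_X=e^{f_X}V,\qquad K_X=K_{V_X}=e^{f_X/2}K_Ve^{f_X/2}.
\]
Choose $c\in(0,1/2)$ such that $1$ is the only spectral point of $K_V$ in $[1-2c,1+2c]$.
Let $K$ be a compact selfadjoint operator which commutes with $J$ and is close to $K_V$. Over the quaternions
it has $3m$ eigenvalues in $[1+c,\infty)$ and $m$ eigenvalues in $(1-c,1+c)$. Let $P_K$ be the spectral
projection for the latter interval and set
\[
U_K=P_K\left(PP_K|_E\right)^{-1/2},\qquad\Phi(K)=U_K^*KU_K-1\in{\cal X}.
\]
Here $U_K$ maps $E$ isometrically onto the range of $P_K$. So the eigenvalues of $1+\Phi(K)$ are those
of $K$ in $(1-c,1+c)$. The map $\Phi$ is smooth near $K_V$, where its derivative is
$\dot K\mapsto P\dot K|_E$ (first order perturbation theory, \cite{kato}). Hence
$\Phi(K_X)=X+O(\|X\|^2)$.

It follows that there are $r,\eta>0$, depending only on $m$, such that every continuous
family $\widetilde K_X$ of compact selfadjoint operators commuting with $J$ and satisfying
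\begin{equation}\label{close}
\|\widetilde K_X-K_X\|\leq\eta\quad\mbox{for }\|X\|\leq r
\end{equation}
lies in the domain of $\Phi$ and has $\|\Phi(\widetilde K_X)-X\|\leq r/2$. For $\|Y\|\leq r/2$ the map
$X\mapsto X-\Phi(\widetilde K_X)+Y$ then sends the ball $\|X\|\leq r$ into itself. By Brouwer's theorem
$\Phi(\widetilde K_X)=Y$ for some $X$. If $\delta_m$ is small, we may take for $Y$ an operator with the
quaternionic eigenvalues $1/x_j-1$. So it is enough to find a family with (\ref{close}) such that each
$\widetilde K_X$ is unitarily equivalent to the partial inverse\footnote{The partial inverse is the inverse
on the orthogonal complement of the kernel, extended by zero.} of the Dirac operator of a metric in the given class.

By (\ref{cont}) there is a smooth cut-off function $0\leq\chi\leq1$, supported in a disc $\Omega$ about
the origin, with
\begin{equation}\label{cut}
\|K_{\chi V_X}-K_X\|\leq\eta/2,\quad\|X\|\leq r .
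\end{equation}
Choose in the given class a metric $g_0$ which equals $|dz|^2$ in a coordinate disc about $z=0$. Trivialise the
spinors there so that the Dirac operator $D_0$ of $g_0$ is (\ref{D}) and the quaternionic structure is $J$.
The partial inverse $G$ of $D_0$ is a pseudodifferential operator of order $-1$, so it is bounded from $L^{4/3}$
to $L^4$. In the coordinate disc its kernel differs from $\Gamma(z-\zeta)$ by a smooth function.
For small $\epsilon$ define on $\Sigma$
\[
W_0(z)=\frac1\epsilon(\chi V_X)\left(\frac z\epsilon\right),\qquad W=W_0+\epsilon^{1/2},\qquad g=W^2g_0,
\]
where $W_0$ is extended by zero outside $\epsilon\Omega$. By conformal covariance $D_g$ is unitarily equivalent
to $W^{-1/2}D_0W^{-1/2}$ in $L^2(\Sigma,g_0)$. The partial inverse of this operator is
\[
\widetilde K_X=\Pi\,W^{1/2}GW^{1/2}\,\Pi,
\]
where $\Pi$ projects orthogonally onto the complement of $W^{1/2}\ker D_0$. It depends continuously on $X$.

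Identify $L^2(\epsilon\Omega)$ with $L^2(\Omega)$ by the unitary dilation, and
$L^2(\Sigma\setminus\epsilon\Omega)$ with $L^2(\C\setminus\Omega)$ by any unitary which commutes with $J$
and does not depend on $X$. The following estimates are uniform in $\|X\|\leq r$. First,
\[
A:=W_0^{1/2}GW_0^{1/2}=K_{\chi V_X}+O(\epsilon),
\]
since the smooth part of the kernel contributes at most $C\int W_0=O(\epsilon)$. Next,
$\|W_0\|_2$ is bounded and $\|W-W_0\|_2\to0$. As in (\ref{cont}) this gives
$\|W^{1/2}GW^{1/2}-A\|\to0$. Finally, for $\phi$ in the finite dimensional space $\ker D_0$,
\[
\int_{\epsilon\Omega}W|\phi|^2\leq C\epsilon\|\phi\|^2\leq C\epsilon^{1/2}\int_\Sigma W|\phi|^2 .
\]
Since $A$ acts only in $L^2(\epsilon\Omega)$, we get $\|A(1-\Pi)\|\to0$. Altogether
$\|\widetilde K_X-K_{\chi V_X}\|\to0$ as $\epsilon\to0$, and with (\ref{cut}) we obtain (\ref{close}). Q.E.D.

\begin{cor}\label{growth}
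The bound (\ref{lower}) holds for every closed spin surface and every conformal class on it.
\end{cor}
{\bf Proof.} Put $m=\lfloor(k-1)/3\rfloor\geq3$. Then $3m+1\leq k\leq3m+3\leq4m$.
Apply Theorem \ref{general} with all $x_j=1$. Q.E.D.\\

It remains to see that no construction can give a higher order. Let $D^+$ be the part of $D_g$ which acts
on positive spinors, and let $h=\dim\ker D^+$. This number depends only on the conformal class and the
spin structure, and $h\leq(\gamma+1)/2$, see \cite{hitchin}.

\begin{prop}\label{upper}
For every metric, $m_k(g)\leq2k-1+\gamma+h$.
\end{prop}
{\bf Proof.} Let $\lambda=\lambda_k(g)$ and $D^-=(D^+)^*$. An eigenspinor $\psi=(u,v)^T$ satisfies
$D^+u=\lambda v$, $D^-v=\lambda u$. Fix $\gamma+1$ distinct points. By the Riemann--Roch theorem there is a
non-constant meromorphic function $F$ with at most simple poles at these points and no other poles.
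The eigenspinors vanishing at these points form a $J$-invariant space $E_0$ of dimension at least
$2(m_k-\gamma-1)$.

For $\psi\in E_0$ both $Fu$ and $Fv$ are bounded. As $D^+$ commutes with holomorphic functions,
$D^+(Fu)=\lambda Fv$ away from the poles, and by boundedness on all of $\Sigma$ in the sense of
distributions. So $Fu\in H^1$ and
\[
Q(\psi):=\|D^+(Fu)\|^2-\lambda^2\|Fu\|^2=\lambda^2\int_\Sigma|F|^2\left(|v|^2-|u|^2\right).
\]
Hence $Q(J\psi)=-Q(\psi)$. The Hermitian form $Q$ therefore has equally many positive and negative squares,
and $Q\leq0$ on a subspace $E_1\subseteq E_0$ of dimension at least $m_k-\gamma-1$.

The operator $D^-D^+$ has at most $h+2(k-1)$ eigenvalues below $\lambda^2$. Suppose that $\psi\in E_1$ and that $Fu$ is
orthogonal to the corresponding eigenvectors. Then $Q(\psi)\leq0$ forces $D^-D^+(Fu)=\lambda^2Fu$,
that is, $D^-(Fv)=FD^-v$. This means $(\partial F)v=0$, so $v=0$ and $\psi=0$.
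Thus $\dim E_1\leq h+2(k-1)$. Q.E.D.

\begin{remark}
By Corollary \ref{growth} and Proposition \ref{upper},
\[
\frac13\leq\liminf_{k\to\infty}\frac{M_k}k\leq\limsup_{k\to\infty}\frac{M_k}k\leq2,
\]
and the same is true if the supremum in (\ref{Mk}) is taken over all metrics on $\Sigma$.
This settles the order of growth. We do not know the best constant, nor whether $M_k/k$ converges.
\end{remark}

\section{Appendix}

{\bf Proof of (\ref{th1})--(\ref{th3}).} We follow the solution of (\ref{pruefer}) from $r=b$
down to $r=a$. In this direction the constants $0$ and $\pi/2$ are subsolutions. So $\vartheta\geq0$, and a
solution which is strictly above one of these constants at some radius stays strictly above it for all
smaller radii. Since $V\neq0$, the solution is not identically zero, which gives the first part of (\ref{th1}).
The second part follows by integrating (\ref{pruefer}) with $\sin2\vartheta\leq1$.

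As long as $0\leq\vartheta\leq\pi/2$ we have $-\vartheta'\leq\lambda V$. If $\lambda\Theta<\pi/2$, the value
$\pi/2$ is therefore never reached, and (\ref{th2}) follows.

Let $\vartheta^0$ and $\vartheta^l$ be the solutions for the indices $0$ and $l\geq1$. If
$\vartheta^0(a)\leq\pi/2$, then $0\leq\vartheta^0\leq\pi/2$ on $[a,b]$ by what was just said.
The difference $y=\vartheta^0-\vartheta^l$ satisfies
\[
-y'=\beta(r)\,y+\frac{l\sin2\vartheta^0}r,\qquad y(b)=0,
\]
with a bounded function $\beta$. The last term is non-negative. It is not identically zero, because
$\vartheta^0$ passes from $0$ to a positive value. Hence $y(a)>0$, which is (\ref{th3}).\\

{\bf Proof of (\ref{s3}).} Let $|y|<\pi$. Expanding $1/\sinh\pi x$ into a geometric series and using the
partial fractions of the tangent we find
\[
\int_0^\infty\frac{\sinh yx}{\sinh\pi x}\,dx=\sum_{p=0}^\infty\frac{2y}{(2p+1)^2\pi^2-y^2}
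=\frac12\tan\frac y2 .
\]
For $\alpha>0$ and $|\theta|+\alpha<\pi$ it follows that
\[
\int_{-\infty}^\infty e^{\theta x}\frac{\sinh\alpha x}{\sinh\pi x}\,dx
=\frac12\left(\tan\frac{\alpha+\theta}2+\tan\frac{\alpha-\theta}2\right)
=\frac{\sin\alpha}{\cos\alpha+\cos\theta}.
\]
Now take $\alpha=\pi/4$, $\theta=\theta_j$ and compare with (\ref{s}).

\end{document}
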